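\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of a lower bound for values of skew-symmetric forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iosevich, Roche-Newton and Rudnev proved that a non-degenerate skew-symmetric form takes $\Omega(N^{9/13})$ values on any $N$ points of the real or complex plane that do not all lie on one line through the origin. We give a short proof whose only outside ingredient is the Szemer\'edi--Trotter theorem. In particular, it does not need the Solymosi--Tardos theorem on cross-ratios. The argument yields the slightly stronger bound $\Omega(N^{16/23}\log^{-3/23}N)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is $\mathbb R$ or $\mathbb C$, and $\omega$ is a non-degenerate skew-symmetric bilinear form on $F^2$. Given a set $P$ of $N$ nonzero vectors in $F^2$, we are interested in the size of
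$$
T_\omega(P)=\{\omega(p,q):\,p,q\in P\}\setminus\{0\}.
$$
Call a line through the origin \emph{radial}. The set $T_\omega(P)$ is empty exactly when $P$ lies on one radial line. In all other cases Iosevich, Roche-Newton and Rudnev \cite{IRR} conjecture that it has at least $N$ elements, up to constant and logarithmic factors.

We write $U\ll V$, $V\gg U$, $U=O(V)$ or $V=\Omega(U)$ when $U$ is at most an absolute constant times $V$. For finite $X,B\subset F$, the product set is denoted by $XB$.

\medskip
A direct use of the Szemer\'edi--Trotter theorem gives $|T_\omega(P)|\gg N^{2/3}$. The main theorem of \cite{IRR} raises the exponent to $9/13$. Its proof treats points on poor radial lines by a weighted incidence bound. For points on rich radial lines it counts solutions of $t_1t_2=t_3t_4-t_5t_6$ in $T_\omega(P)$. The lower bound for that count uses an induction on the number of directions, together with the theorem of Solymosi and Tardos \cite{SoT} that $k$ points of the projective line have $\Omega(k^2)$ cross-ratios.

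Later work has kept to this scheme. With a stronger cross-ratio estimate, Rudnev \cite{R} reached the exponent $96/137$, up to a logarithmic factor over $\mathbb C$. Murphy, Petridis, Roche-Newton, Rudnev and Shkredov \cite{MPRRS} passed the exponent $2/3$ over general fields, using the three-point ratios $(c-a)/(b-a)$ in place of cross-ratios. Over $F$ these ratios are much easier to count than cross-ratios, but the count carries a logarithm. Merely substituting it into \cite{IRR} therefore falls short of $N^{9/13}$.

\medskip
Here we count something else. We take a non-radial line containing many points of $P$, use pairs of those points as bases of $F^2$, and record the coordinates $(u,v)$ of the points of $P$ in all these bases. There are many such coordinate pairs, because there are many three-point ratios. On the other hand, $u$ and $v$ are popular quotients of values of $\omega$, and a fixed set of dilates of $u+v$ consists of values of $\omega$. One incidence count then shows that there are few pairs. The comparison leaves a power of $N$ to spare, which absorbs the logarithm. No cross-ratio theorem, six-variable equation, weighted incidence bound or induction is needed.

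Several ingredients are borrowed. Lemma \ref{directions} is an unweighted form of the first bound in \cite{IRR}, and the relation we use for $u+v$ is a special case of the identity between areas used there. Passing to rich radial lines and then to a well-populated transversal line is familiar from work on dot products \cite{HRS,K,Lu}; see in particular \cite[Section 3]{Lu}. Lemma \ref{ratios} is known, and is credited below. In Lemma \ref{upper}, the bound on popular quotients is the argument behind Ruzsa's triangle inequality, and the points and lines are chosen in the manner of Elekes \cite{E}. What is new, as far as we know, is the double count of coordinate pairs.

\section{Main results}

\begin{theorem}\label{main}
Let $P\subset F^2\setminus\{0\}$ consist of $N$ points, not all on one radial line. Then
$$
|T_\omega(P)|\gg \frac{N^{16/23}}{\log^{3/23}N}.
$$
In particular, $|T_\omega(P)|\gg N^{9/13}$.
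\end{theorem}

The second statement is the main theorem of \cite{IRR}. It follows from the first because $\frac{16}{23}=\frac9{13}+\frac1{299}$. Our exponent is smaller than the $96/137$ of \cite{R}; the aim of this note is a simpler proof, not a record.

\section{Preliminary results}

The only result we quote is the Szemer\'edi--Trotter theorem. It was proved over $\mathbb R$ in \cite{ST}, and over $\mathbb C$ by T\'oth \cite{T} and Zahl \cite{Z}.

\begin{theorem}\label{st}
The number of incidences between $m$ points and $n$ lines in $F^2$ is $O((mn)^{2/3}+m+n)$. Consequently, for every $r\geq2$,
\begin{itemize}
\item[(i)] $O(m^2/r^3+m/r)$ lines contain at least $r$ of $m$ given points;
\item[(ii)] $O(n^2/r^3+n/r)$ points lie on at least $r$ of $n$ given lines.
\end{itemize}
\end{theorem}

As usual, (i) and (ii) follow from the incidence bound when $r$ exceeds a large constant, and from counting pairs otherwise.

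For finite $A,C\subset F$, put
$$
R(A,C)=\left\{\frac{c-a}{b-a}:\ a,b\in A,\ a\neq b,\ c\in C\right\}.
$$
For $A=C\subset\mathbb R$ the next lemma is due to Jones \cite{J}. We include its proof, which is the collinear triple count of Elekes and Ruzsa \cite{ER}. See \cite{SZ} for that count with two different sets.

\begin{lemma}\label{ratios}
If $|A|\geq|C|\geq1$ and $|A|\geq2$, then $|R(A,C)|\gg |C|^2/\log(2|C|)$.
\end{lemma}

\begin{proof}
Let $n=|C|$. We may assume that $n\geq2$ and, after shrinking $A$, that $|A|=n$. There are then $n^2(n-1)$ admissible triples $(a,b,c)$. If $(a,b,c)$ and $(a',b',c')$ give the same ratio, then $(c,c')$ lies on the line through the distinct points $(a,a')$ and $(b,b')$. All three points belong to the grid $G=(A\cup C)^2$, which has at most $4n^2$ points, and at most $2n$ on any line. By Theorem \ref{st}(i), the number of such pairs of triples is at most
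$$
\sum_{\ell:\,|\ell\cap G|\geq2}|\ell\cap G|^3\ \ll\ \sum_{\substack{r=2,4,8,\ldots\\ r\leq 2n}} r^3\left(\frac{n^4}{r^3}+\frac{n^2}{r}\right)\ \ll\ n^4\log n.
$$
The Cauchy--Schwarz inequality now gives $|R(A,C)|\gg n^6/(n^4\log n)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $T=T_\omega(P)\cup\{0\}$ and $\tau=|T|$. It suffices to bound $\tau$ from below, and we may assume that $\tau\leq\varepsilon N$ for a small absolute constant $\varepsilon\leq1/8$. Let $k\geq2$ be the number of radial lines that meet $P$. Each of them contains at most $\tau$ points of $P$, because $\omega(q,\cdot)$ is injective on it for any $q\in P$ off the line.

\begin{lemma}\label{directions}
One has $k\ll\tau^2/N$.
\end{lemma}

\begin{proof}
Choose points $q_1,\ldots,q_k\in P$, one on each of these radial lines. Every point of $P$ lies on $k$ of the $k\tau$ distinct lines $\{z:\omega(q_i,z)=t\}$, where $1\leq i\leq k$ and $t\in T$. Theorem \ref{st}(ii) gives $N\ll\tau^2/k+\tau$. The last term can be dropped if $\varepsilon$ is small enough.
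\end{proof}

Call a radial line \emph{rich} if it contains at least
\begin{equation}\label{w}
w:=\lceil N/(2k)\rceil\gg N^2/\tau^2
\end{equation}
points of $P$. The other radial lines carry fewer than $N/2$ points in total. So a rich line exists, and $w\leq\tau$.

Choose linear coordinates in which one rich line is the vertical axis and $\omega((x,y),(x',y'))=xy'-yx'$. Let $B$ be a set of $w$ numbers $\beta$ with $(0,\beta)\in P$. Let $Q$ be the set of points of $P$ on the remaining rich lines, and let $X\subset F\setminus\{0\}$ be the set of their first coordinates. Since $\omega((x,y),(0,\beta))=x\beta$, we have
\begin{equation}\label{X}
XB\subseteq T,\qquad |X|\leq\tau,\qquad |Q|\geq N/2-\tau\geq N/4.
\end{equation}

Fix $x_0\in X$ for which the vertical line $x=x_0$ contains the most points of $Q$. It contains at least $N/(4\tau)\geq2$ of them, and any two of them form a basis of $F^2$. We count the set
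$$
\Pi=\{(u,v)\in F^2:\ up+vq\in Q\text{ for some distinct }p,q\in Q\text{ on the line }x=x_0\}
$$
in two ways.

\begin{lemma}\label{upper}
One has $|\Pi|\ll\tau^{10/3}w^{-5/3}$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $s\in F$ such that $st\in T$ for at least $w$ nonzero $t\in T$. The pair $(t,st)\in T\times T$ determines $s$, so $|S|\leq\tau^2/w$.

Take $(u,v)\in\Pi$, with $z=up+vq\in Q$. For each of the at least $w$ points $q'\in P$ on the radial line of $q$, we have
$$
u\,\omega(p,q')=\omega(z,q')\in T,
$$
and the numbers $\omega(p,q')\in T$ are distinct and nonzero. Hence $u\in S$. By symmetry, $v\in S$. Moreover, the first coordinate of $z$ is $x_0(u+v)$, so \eqref{X} gives
$$
\beta x_0(u+v)\in T\qquad\text{for all }\beta\in B.
$$

Consider the point set $S\times T$ in the $(\xi,\eta)$-plane, and the $w|S|$ distinct lines
$$
\eta=\beta x_0(\xi+v),\qquad \beta\in B,\ v\in S.
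$$
For $(u,v)\in\Pi$ and $\beta\in B$, the line with parameters $\beta,v$ contains a point of $S\times T$ with $\xi=u$. These $w|\Pi|$ incidences are distinct. By Theorem \ref{st} and $w\leq\tau$,
$$
w|\Pi|\ll(|S|^2\tau w)^{2/3}+|S|\tau\leq\left(\frac{\tau^5}{w}\right)^{2/3}+\frac{\tau^3}{w}\ll\frac{\tau^{10/3}}{w^{2/3}}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lower}
One has $|\Pi|\gg N^2/(\tau\log N)$.
\end{lemma}

\begin{proof}
For $x\in X$, let $A_x=\{c\in F:(x,cx)\in Q\}$. Then $\sum_x|A_x|=|Q|$, and $A_{x_0}$ is a largest one of these sets. For distinct $a,b\in A_{x_0}$ and $c\in A_x$, the equation
$$
u\,(x_0,ax_0)+v\,(x_0,bx_0)=(x,cx)
$$
has the unique solution
$$
(u,v)=\frac{x}{x_0}\,(1-\rho,\rho),\qquad\text{where }\rho=\frac{c-a}{b-a}.
$$
This pair determines both $x=x_0(u+v)$ and $\rho=v/(u+v)$. Therefore, by Lemma \ref{ratios}, the Cauchy--Schwarz inequality and \eqref{X},
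$$
|\Pi|=\sum_{x\in X}|R(A_{x_0},A_x)|\gg\frac1{\log N}\sum_{x\in X}|A_x|^2\geq\frac{|Q|^2}{|X|\log N}\gg\frac{N^2}{\tau\log N}.\qedhere
$$
\end{proof}

Comparing Lemmas \ref{upper} and \ref{lower}, and inserting \eqref{w}, we obtain
$$
\frac{N^2}{\tau\log N}\ll\frac{\tau^{10/3}}{w^{5/3}}\ll\frac{\tau^{20/3}}{N^{10/3}}.
$$
Thus $\tau^{23}\gg N^{16}/\log^3N$, which proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{E} G. Elekes, \emph{On the number of sums and products}, Acta Arith. \textbf{81} (1997), 365--367.

\bibitem{ER} G. Elekes and I. Z. Ruzsa, \emph{Few sums, many products}, Studia Sci. Math. Hungar. \textbf{40} (2003), 301--308.

\bibitem{HRS} B. Hanson, O. Roche-Newton and S. Senger, \emph{Convexity, superquadratic growth, and dot products}, J. London Math. Soc. \textbf{107} (2023).

\bibitem{IRR} A. Iosevich, O. Roche-Newton and M. Rudnev, \emph{On discrete values of bilinear forms}, arXiv:1512.02670.

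\bibitem{J} T. G. F. Jones, \emph{New results for the growth of sets of real numbers}, arXiv:1202.4972.

\bibitem{K} M. Kokkinos, \emph{An improved bound on the number of dot products determined by a finite point set in the plane}, arXiv:2502.12727.

\bibitem{Lu} Z. Lu, \emph{A dot-product bound from separate growth-minimizing bases}, arXiv:2609.06730.

\bibitem{MPRRS} B. Murphy, G. Petridis, O. Roche-Newton, M. Rudnev and I. D. Shkredov, \emph{New results on sum-product type growth over fields}, arXiv:1702.01003.

\bibitem{R} M. Rudnev, \emph{On distinct cross-ratios and related growth problems}, arXiv:1705.01830.

\bibitem{SZ} I. D. Shkredov and D. Zhelezov, \emph{On additive bases of sets with small product set}, arXiv:1606.02320.

\bibitem{SoT} J. Solymosi and G. Tardos, \emph{On the number of $k$-rich transformations}, Proc. 23rd Annual Symposium on Computational Geometry, ACM, 2007, 227--231.

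\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem{T} C. D. T\'oth, \emph{The Szemer\'edi--Trotter theorem in the complex plane}, Combinatorica \textbf{35} (2015), 95--126.

\bibitem{Z} J. Zahl, \emph{A Szemer\'edi--Trotter type theorem in $\mathbb R^4$}, Discrete Comput. Geom. \textbf{54} (2015), 513--572.

\end{thebibliography}

\end{document}
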